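\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
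\newcommand{\step}[1]{\par\bigskip\noindent{\it #1}\par\smallskip\noindent}

\begin{document}
\begin{center}
{\large\bf THE QUANTUM CHERRY THEOREM FOR\\ SCHR\"ODINGER OPERATORS, AND ITS CONVERSE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $H(\ep)=P_0+\ep F_0$ act in $L^2(\R^2)$, where $P_0$ is a harmonic oscillator whose frequencies have non-real ratio. If the symbol of $F_0$ is dilation analytic with bounded gradient, the quantum normal form converges in a disc independent of $\hbar$ and of the quantum numbers, and gives the whole spectrum exactly. No decay is required, potentials are allowed, and the bound on the gradient cannot be replaced by any unbounded rate of growth. For the levels with small actions and a measurable potential $V$ of at most quadratic growth, Cherry's classical hypothesis of analyticity near the origin is enough. Conversely, in any dimension, let $V$ not be a polynomial of degree $\le2$. If uniform convergence holds for $V$ and survives the addition of such polynomials, then $V$ is analytic near the origin and the frequencies are linearly independent over $\R$.
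\end{abstract}

\section{Introduction and statement of the results}

Let $z=(x,\xi)\in\R^{2l}$, and let $p_0+\ep f_0$ be a Hamiltonian with $f_0$ analytic near $z=0$ and
\begin{equation}
p_0(x,\xi)=\frac12\sum_{j=1}^l(\xi_j^2+\om_j^2x_j^2)=\la\om,I\ra,\qquad I_j=\frac{\xi_j^2+\om_j^2x_j^2}{2\om_j}.
\end{equation}
If $\la\om,k\ra\neq0$ for all $k\in\Z^l\setminus\{0\}$, a canonical transformation, formal in $\ep$, reduces it to a unique {\it Birkhoff normal form}
\begin{equation}\label{BNF}
B(I;\ep)=\la\om,I\ra+\sum_{p\ge1}Y_p(I)\ep^p .
\end{equation}
For real frequencies and $l\ge2$ the reduction diverges in general \cite{Si}. Cherry \cite{Ch} (see also \cite{Mo}) found that it converges near the origin, for every analytic $f_0=O(|z|^3)$, when $l=2$ and $\om_1/\om_2\notin\R$.

Let $\Op$ denote the semiclassical Weyl quantization, with $0<\hbar\le\hbar^*$ and $\hbar^*$ arbitrary but fixed. Put $P_0=\Op(p_0)$, $F_0=\Op(f_0)$ and $H(\ep)=P_0+\ep F_0$, $\ep\in\C$. The eigenvalues of the quantum normal form of $H(\ep)$ are the Rayleigh--Schr\"odinger series \cite{GP1,Sj2,BGP}
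\begin{equation}\label{RS}
E_n(\hbar,\ep)=\hbar\sum_{j=1}^l\om_j\Big(n_j+\frac12\Big)+\sum_{p\ge1}E_n^{(p)}(\hbar)\ep^p,\qquad n\in\N^l,\quad \N=\{0,1,\dots\}.
\end{equation}
Regular perturbation theory \cite{Ka} guarantees only a radius of convergence of the order of the level spacing, which vanishes with $\hbar$. Graffi and Villegas-Blas \cite{GV} gave a quantum version of Cherry's theorem in which the radius does not depend on $\hbar$. Their symbols are bounded, integrable over phase space, and globally analytic both in $z$ and along the complex flow of $p_0$. As they point out, this is much more than Cherry requires, and it excludes every potential $f_0=V(x)$.

Uniform convergence was later proved for linear flows on tori, under perturbations which depend on the momenta only through the unperturbed Hamiltonians \cite{GP2,PS}. Melin and Sj\"ostrand \cite{MS} used the absence of small divisors to obtain Bohr--Sommerfeld rules for non-selfadjoint operators in dimension two; for critical values in dimension one see \cite{Hi,Re}. These rules concern small $\hbar$, bounded spectral windows, and symbols analytic on the whole real phase space. Normal forms in algebras of germs, in low dimension, are studied in \cite{An,Ga}.

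In this paper the decay hypothesis of \cite{GV} is removed, and Schr\"odinger operators are included. For small actions we reach Cherry's own hypotheses, and we show that they are necessary. We write $|k|=\sum|k_j|$ for integer vectors, and use the following assumptions.
\begin{itemize}
\item[(A1)] $\Re\om_j>0$, $p_0$ has no zeros in $\R^{2l}\setminus\{0\}$, and $\la\om,k\ra\ne0$ for $k\in\Z^l\setminus\{0\}$. The domain of $H(\ep)$ is $\cD=\{u\in H^2(\R^l):|x|^2u\in L^2\}$.
\item[(A2)] The $\om_j$ are linearly independent over $\R$. That is, $l=1$, or $l=2$ and $\om_1/\om_2\notin\R$. Then $|\la\om,k\ra|\ge\gamma\sum|k_j|$ for some $\gamma>0$ and all $k\in\R^l$.
\end{itemize}
To state the conditions on the perturbation, introduce the complex dilations
\[
\kappa_t(x,\xi)=(\om_j^{-t/2}x_j,\ \om_j^{t/2}\xi_j)_{1\le j\le l},\qquad \Lambda=\bigcup_{0\le t\le1}\kappa_t(\R^{2l}).
\]
The first condition is global and the second is local.
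\begin{itemize}
\item[(A3)] For some $\sigma>0$, $f_0$ is holomorphic with bounded gradient in $\{z\in\C^{2l}:\operatorname{dist}(z,\Lambda)<\sigma\}$.
\item[(A4)] For some $R>0$, $f_0=V(x)+g(x,\xi)$. Here $V$ is measurable and $O(1+|x|^2)$ on $\R^l$, and its restriction to $|x|<R$ has a bounded holomorphic extension to the complex ball of radius $R$. The symbol $g$ is holomorphic and $O(1+|z|^2)$ in $|\Im z|<R$.
\end{itemize}

\noindent{\bf Remarks}
\begin{enumerate}
\item The ellipticity in (A1) is needed for $P_0$ to be closed on $\cD$, as one sees by testing on coherent states. It gives $\vartheta\in\R$ such that $\Re(e^{i\vartheta}p_0)$ is positive definite. The condition $\Re\om_j>0$ is then only a choice of signs.
\item Examples of (A3) are $\sqrt{1+|x|^2}$, $(1+|x|^2)^{-1/2}$, $\tanh x_1\tanh x_2$, and the products of $e^{-|x|^2-|\xi|^2}$ with polynomials considered in \cite{GV}. In (A4) the potential need not be continuous outside $|x|<R$.
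\end{enumerate}

\begin{theorem}\label{T1}
Let {\rm(A1)}, {\rm(A2)}, {\rm(A3)} hold. There are $\ep^*,b,C>0$, independent of $\hbar\in(0,\hbar^*]$, such that for $|\ep|<\ep^*$ the spectrum of $H(\ep)$ consists of the distinct, algebraically simple eigenvalues
\begin{equation}\label{QF}
E_n(\hbar,\ep)=\hbar\sum_j\om_j\Big(n_j+\frac12\Big)+\sum_{p\ge1}\cN_p(n\hbar,\hbar)\ep^p,\qquad n\in\N^l .
\end{equation}
Moreover, with $\Omega=\{I\in\C^l:\operatorname{dist}(I_j,\R_+)<b\ \text{for all }j\}$:
\begin{enumerate}
\item $\cN_p(I,\hbar)$ is holomorphic in $I\in\Omega$ and $C^\infty$ in $\hbar\in[0,\hbar^*]$, and $\cN_p(I,0)=Y_p(I)$;
\item $|\cN_p(I,\hbar)|\le C(1+|I|)^6(\ep^*)^{-p}$ on $\Omega\times[0,\hbar^*]$;
\item $|E_m-E_n-\hbar\la\om,m-n\ra|\le C|\ep|\,\hbar\,|m-n|$ for all $m,n\in\N^l$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
Let {\rm(A1)}, {\rm(A2)}, {\rm(A4)} hold. There are $r,r'>0$ depending only on $\om$, and $\ep^*>0$ independent of $\hbar\in(0,\hbar^*]$, with the following property. If $|\ep|<\ep^*$ and $\hbar|n|\le rR^2$, the series \eqref{RS} converges to a simple eigenvalue of $H(\ep)$, and $E_n(\hbar,\ep)=B(n\hbar;\ep)+O(\hbar)$ uniformly. There is no other spectrum in the disc $|E|\le r'R^2$.
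\end{theorem}

Say that a potential has the {\it Cherry property} if there is $M>0$ such that
\begin{equation}\label{CP}
|E_n^{(p)}(\hbar)|\le M^p\qquad\text{for all }p\ge1,\quad 0<\hbar\le\hbar^*,\quad \hbar|n|\le1/M .
\end{equation}
Let $\cQ$ be the space of complex polynomials in $x$ of degree $\le2$. Potentials which agree almost everywhere are identified.

\begin{theorem}\label{T3}
Let $l\ge1$ be arbitrary, let {\rm(A1)} hold, and let $V:\R^l\to\C$ be measurable and $O(1+|x|^2)$. The following are equivalent:
\begin{enumerate}
\item $V+q$ has the Cherry property for every $q\in\cQ$;
\item $V+q$ has the Cherry property for a non-meagre set of $q\in\cQ$;
\item either $V\in\cQ$, or {\rm(A2)} holds and $V$ is analytic near the origin.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks}
\begin{enumerate}
\item Theorem \ref{T1} becomes false if $\nabla f_0$ is allowed to grow, however slowly. It also becomes false if $\Lambda$ is replaced by $\R^{2l}$ in (A3). Both facts are proved in the Appendix. We do not claim that (A3) is necessary for each individual symbol.
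\item The hypothesis of \cite{GV} is imposed on a continuous extension of $f_0$ to $\C^4$. If this extension is holomorphic, the hypothesis implies (A3). If it is not, the hypothesis still implies (A4), so Theorem \ref{T2} applies, but the assertion of \cite{GV} about the whole spectrum can fail. See again the Appendix.
\item If $V$ is entire and $O(1+|x|^2)$ on $\R^l$, then $R$ is arbitrary, and Theorem \ref{T2} gives uniform convergence on every compact set of actions. A restriction on the growth is unavoidable, since \eqref{RS} diverges for $V=x^4$ \cite{BW}.
\item Several tools are borrowed: complex dilations \cite{AC}, a Newton scheme with $\hbar$-dependent divisors \cite{GP2}, Sj\"ostrand's algebra of symbols \cite{Sj3}, and majorant norms on non-commutative words \cite{Tr,An}. Theorem \ref{T3} combines polynomial dependence on parameters, as in \cite{PM}, with Poincar\'e's argument on poles at resonances. The main new step is the solution of the homological equation around a {\it perturbed} normal form, in Propositions \ref{Ptube} and \ref{Pword}.
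\end{enumerate}

\section{Proof of the results}

The argument has five steps. Except in the proof of Theorem \ref{T3} we take $l=2$; for $l=1$ drop the second index. Constants $C$ may change from line to line, and never depend on $\hbar$, $\ep$, the quantum numbers or the losses $\delta$.

\step{1. Symbols, brackets and the complex dilation}
Let $\cH=\Op(|z|^2)$, and let $\Sigma^m$ be the space of smooth symbols which are $O((1+|z|)^m)$ together with all their derivatives. We use two standard facts.
\begin{itemize}
\item[(F1)] (See \cite{Zw}, Chapters 4 and 8.) For $m=0,1,2$ and $a\in\Sigma^m$, one has $\|\Op(a)u\|\le C_a\|(1+\cH)^{m/2}u\|$, where $C_a$ is a seminorm of $a$ independent of $\hbar$.
\item[(F2)] (See \cite{Sj1}.) If $q$ is a quadratic form with positive definite real part, $\Op(q)$ is maximal accretive on $\cD$ and maps $\cD$ isomorphically onto $L^2$. Its adjoint is $\Op(\bar q)$ on $\cD$.
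\end{itemize}
By scaling, $\|\cH u\|\le C\|P_0u\|$. Under (A3) or (A4) it follows that $\|F_0u\|\le C\|(P_0+e^{-i\vartheta})u\|$. Hence $H(\ep)$ is a holomorphic family with domain $\cD$ and compact resolvent, in a disc independent of $\hbar$.

For $\tau\in\R^2$ set
\begin{equation}\label{moyal}
(a\#_\tau b)(z)=\exp\Big(\frac1{2i}\sum_j\tau_j(\partial_{\xi_j}\partial_{x'_j}-\partial_{x_j}\partial_{\xi'_j})\Big)\,a(z)b(z')\Big|_{z'=z}.
\end{equation}
A scalar $\tau$ stands for $(\tau,\tau)$, so $\#=\#_\hbar$ is the composition of Weyl symbols. The Moyal bracket, that is, the symbol of $\frac i\hbar[\Op(a),\Op(b)]$, is
\begin{equation}\label{bracket}
\{a,b\}=\frac12\int_{-1}^1\sum_j\big(\partial_{\xi_j}a\,\#_{t\hbar}\,\partial_{x_j}b-\partial_{x_j}a\,\#_{t\hbar}\,\partial_{\xi_j}b\big)\,dt .
\end{equation}
It is the Poisson bracket if $\hbar=0$ or if $a$ is quadratic.

Assume (A3). The symbols $h_t=(p_0+\ep f_0)\circ\kappa_t$ satisfy $\dot h_t=\{w,h_t\}$ with $w=-\frac12\sum(\log\om_j)x_j\xi_j$, and $\ddot h_t$ is bounded in $\Sigma^2$. The coefficients $\om_j^t/2$ and $\om_j^{2-t}/2$ of $p_0\circ\kappa_t$ lie in the sector between $1$ and $\om_j^2$, so $\Re(e^{i\vartheta}p_0\circ\kappa_t)$ is positive definite. By Lemma \ref{Llax} below, $H(\ep)$ has the same eigenvalues and multiplicities as $\Op(p_1+\ep f)$, where
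\[
f=f_0\circ\kappa_1,\qquad p_1=p_0\circ\kappa_1=\la\om,I\ra,\qquad\text{and from now on } I_j=\tfrac12(x_j^2+\xi_j^2).
\]

Let $\psi_n$ be the real normalized Hermite functions, so that $\Op(I_j)\psi_n=\hbar(n_j+\frac12)\psi_n$. The eigenfunctions of $P_0$ are $\psi_n^\om(x)=\prod_j\om_j^{1/4}\,\psi_n(\sqrt{\om_1}x_1,\sqrt{\om_2}x_2)$, and its spectral projections are $u\mapsto\psi_n^\om\int u\psi_n^\om\,dx$.

Let $\Psi_\phi$, $\phi\in\T^2$, be the rotations generated by $I_1,I_2$. Put
\[
v^{(k)}=\frac1{(2\pi)^2}\int_{\T^2}v\circ\Psi_\phi\,e^{-i\la k,\phi\ra}d\phi,\qquad \cM v=v^{(0)} .
\]
If $v_{mn}$ is the matrix of $\Op(v)$ in the basis $\psi_n$, then $\Op(v^{(k)})$ retains the entries with $m-n=k$. We call $\zeta$ {\it invariant} if $\cM\zeta=\zeta$, and we then write $\Op(\zeta)\psi_n=\lambda_n(\zeta)\psi_n$.

\step{2. The homological equation around a perturbed normal form}
Given $v$ and a small invariant $\zeta$, we have to solve
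\begin{equation}\label{hom}
\{w,p_1+\zeta\}+v=\cM v,\qquad \cM w=0 .
\end{equation}
We shall do so in two scales of Banach spaces, one for Theorem \ref{T1} and one for Theorem \ref{T2}. Their norms $\|\cdot\|_\sigma$ increase with $\sigma$. Fix $\sigma_0\in(0,1]$. In both scales we prove that there is $K\ge1$ for which the following holds, all indices being in $[\sigma_0/2,\sigma_0]$.
\begin{itemize}
\item[(P1)] $\|\{a,b\}\|_{\sigma-\delta}\le K\delta^{-1}\|a\|_\sigma\|b\|_\sigma$.
\item[(P2)] Let $\zeta=\sum\zeta_i$ be a finite sum of invariant elements, with $\sum(\sigma_i-\sigma)^{-K}\|\zeta_i\|_{\sigma_i}\le1/K$ for some $\sigma_i>\sigma$. Then \eqref{hom} has a solution with
\[
\|w\|_{\sigma-\delta}+\|\cM v\|_{\sigma-\delta}\le K\delta^{-K}\|v\|_\sigma .
\]
It depends holomorphically on $\ep$ if $v$ and the $\zeta_i$ do.
\end{itemize}

The first scale consists of holomorphic functions on the rotation invariant tubes
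\[
\cT_\sigma=\{z\in\C^4:(\Im x_j)^2+(\Im\xi_j)^2<\sigma^2,\ j=1,2\}.
\]
Let $|a|_\sigma=\sup_{\cT_\sigma}|a|$. Lemma \ref{Lalg} provides norms $[a]_\sigma$ such that, for $|\tau_j|\le\hbar^*$,
\begin{equation}\label{norms}
|a|_\sigma\le[a]_\sigma,\quad [a]_{\sigma-\delta}\le C\delta^{-6}|a|_\sigma,\quad [\partial_ia]_{\sigma-\delta}\le\delta^{-1}[a]_\sigma,\quad [a\#_\tau b]_\sigma\le[a]_\sigma[b]_\sigma .
\end{equation}
Let $\cG_\sigma$ be the space normed by $\|a\|_\sigma=|a(0)|+\sum_{i=1}^4[\partial_ia]_\sigma$. It embeds continuously in $\Sigma^1$. Under (A3), $f\in\cG_{\sigma_0}$ for some $\sigma_0$.

\begin{proposition}\label{Ptube}
The scale $\cG_\sigma$ satisfies {\rm(P1)} and {\rm(P2)}, with $K$ independent of $\hbar$.
\end{proposition}

We first represent the quantum divisors by symbols. For $k\in\Z^2$ put $k_j^\pm=\max(\pm k_j,0)$.

\begin{lemma}\label{Lshift}
Let $\zeta\in\cG_\sigma$ be invariant. There are invariant symbols $d_k$, $k\in\Z^2$, linear in $\zeta$, such that $d_0=0$,
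\[
\lambda_n(d_k)=\frac{\lambda_{n+k^+}(\zeta)-\lambda_{n+k^-}(\zeta)}\hbar,\qquad
[d_k-d_{k'}]_{\sigma-\delta}\le C\delta^{-C}\|\zeta\|_\sigma\quad\text{if }|k-k'|=1 .
\]
In particular $|\lambda_m(\zeta)-\lambda_n(\zeta)|\le C\hbar|m-n|\,\|\zeta\|_\sigma$.
\end{lemma}

\begin{proof}
Consider the parabolic region
\[
\cP_\sigma=\{u^2/2:|\Im u|<\sigma\}=\{J\in\C:|J|-\Re J<\sigma^2\}.
\]
The function $|J|-\Re J$ is subadditive. Hence $I$ maps $\cT_\sigma$ onto $\cP_\sigma^2$, and
\[
\cP_\sigma+\R_+\subset\cP_\sigma,\qquad \cP_{\sigma-\delta}+\cP_\delta\subset\cP_\sigma .
\]
The restriction of $\zeta$ to $\xi=0$ is even in each $x_j$, so $\zeta=g\circ I$ with $g$ holomorphic in $\cP_\sigma^2$. On $\xi=0$ we have $\partial_jg=x_j^{-1}\partial_{x_j}\zeta$. By the Schwarz lemma, $|\partial_jg|\le\sigma^{-1}\|\zeta\|_\sigma$.

Define the commuting operators
\[
A_jg(I)=\int_0^\infty g\big(I+\tfrac12\hbar te_j\big)e^{-t}dt,\qquad S_j=2A_j-1 .
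\]
The $A_j$ are contractions in the supremum norm on $\cP_\sigma^2$. Integration by parts gives $A_j(1-\frac\hbar2\partial_j)=1$, hence $S_j-1=\hbar A_j\partial_j$. In one variable, Mehler's formula reads
\begin{equation}\label{mehler}
\lambda_n(e^{-sI})=\frac{q(s)^n}{1+\hbar s/2},\qquad q(s)=\frac{1-\hbar s/2}{1+\hbar s/2},\qquad \Re s\ge0 .
\end{equation}
Thus
\begin{equation}\label{eig}
\lambda_n(g\circ I)=(S^nA_1A_2g)(0),\qquad S^n=S_1^{n_1}S_2^{n_2},
\end{equation}
holds for $g=e^{-\la s,I\ra}$. Both sides integrate $g$ against exponentially decaying densities on $\R_+^2$. By uniqueness of the Laplace transform, \eqref{eig} holds for all $g$ of polynomial growth.

We claim that for every bounded holomorphic $G$ on $\cP_\sigma^2$
\begin{equation}\label{power}
\sup_{\cP_{\sigma-\delta}^2}|S^\nu G|\le C\delta^{-C}\sup_{\cP_\sigma^2}|G|,\qquad\text{uniformly in }\nu\in\N^2 .
\end{equation}
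Indeed, let $J\in\cP_{\sigma-\delta}^2$ and $G_J=(1-\frac\hbar2\partial_1)(1-\frac\hbar2\partial_2)G(J+\cdot)$. By Cauchy's inequalities, $|G_J|\le C\delta^{-4}\sup|G|$ on $\cP_{\delta/2}^2$. Since $S^\nu$ commutes with translations, \eqref{eig} gives $S^\nu G(J)=\lambda_\nu(G_J\circ I)$. This eigenvalue is bounded by $\|\Op(G_J\circ I)\|$, and \eqref{power} follows from (F1) and Cauchy's inequalities in $\cT_{\delta/2}$.

Now put $d_k=\hbar^{-1}(S^{k^+}g-S^{k^-}g)\circ I$. Its eigenvalues are given by \eqref{eig}. If $|k-k'|=1$, then $d_k-d_{k'}=\pm(S^\nu A_j\partial_jg)\circ I$ for some $\nu$ and $j$, and we apply \eqref{power} and \eqref{norms}. The last assertion follows from (F1) applied to $d_{e_1}$ and $d_{e_2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Ptube}]
By \eqref{bracket} and \eqref{norms},
\begin{equation}\label{brbound}
[\{a,b\}]_\sigma\le\|a\|_\sigma\|b\|_\sigma,
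\end{equation}
which gives (P1). In (P2), the bound on $\cM v$ follows from $|\nabla\cM v|_\sigma\le C|\nabla v|_\sigma$.

If $K$ is large, Lemma \ref{Lshift} applied to each $\zeta_i$ gives $[d_k-d_{k'}]_\sigma\le\gamma/2$ for $|k-k'|=1$. Hence $[d_k]_\sigma\le|\la\om,k\ra|/2$. For $k\neq0$ the Neumann series then defines an invariant $\#$-inverse $\mu_k$ of $\la\om,k\ra+d_k$. Put $\mu_0=0$. The series and the resolvent identity give
\begin{equation}\label{mu}
|\mu_k|_\sigma\le\frac C{1+|k|},\qquad|\mu_k-\mu_{k'}|_\sigma\le\frac C{(1+|k|)^2}\quad\text{if }|k-k'|=1 .
\end{equation}

Suppose first that $v$ is bounded. Let $\varsigma_j(k)=1$ if $k_j\ge0$, and $\varsigma_j(k)=-1$ otherwise. We set
\begin{equation}\label{sol}
w=-i\sum_{k\ne0}v^{(k)}\,\#_{\hbar\varsigma(k)}\,\mu_k .
\end{equation}
To estimate this, fix one of the four values of $\varsigma$. By \eqref{mu} and Lemma \ref{Lsum}, the sums
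\[
\sum_{\varsigma(k)=\varsigma,\ |k_1|,|k_2|\le N}v^{(k)}(z)\mu_k(z')
\]
are bounded by $C|v|_\sigma$ on $\cT_\sigma\times\cT_\sigma$. They converge locally uniformly as $N\to\infty$, since $v\circ\Psi_\phi$ is smooth in $\phi$. Apply the exponential in \eqref{moyal} and restrict to $z'=z$. By Lemma \ref{Lalg} and Cauchy's inequalities, \eqref{sol} converges boundedly in smaller tubes, and
\begin{equation}\label{wb}
\|w\|_{\sigma-\delta}\le C\delta^{-C}|v|_\sigma .
\end{equation}

We check \eqref{hom} on matrix elements. Changing the sign of $\tau_j$ in \eqref{moyal} amounts to conjugating the product by the reflection $\xi_j\to-\xi_j$. This reflection fixes invariant symbols. It exchanges the two $j$-th variables in the integral kernel of an operator, and hence exchanges $m_j$ and $n_j$ in its matrix. Therefore the entries of the $k$-th product in \eqref{sol} are
\[
v_{mn}\,\lambda_\nu(\mu_k),\qquad m-n=k,\quad\nu_j=\min(m_j,n_j).
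\]
Since $m=\nu+k^+$ and $n=\nu+k^-$, Lemma \ref{Lshift} gives
\[
w_{mn}=\frac{-i\hbar\,v_{mn}}{\lambda_m(p_1+\zeta)-\lambda_n(p_1+\zeta)}\quad(m\ne n),\qquad w_{nn}=0 .
\]
This is \eqref{hom}.

For general $v\in\cG_\sigma$, the solution for $\zeta=0$ is
\[
\mathcal Rv=\sum_{k\neq0}\frac{v^{(k)}}{i\la\om,k\ra}.
\]
It vanishes at $0$. Lemma \ref{Lsum}, applied to $\phi\mapsto\nabla(v\circ\Psi_\phi)(z)$, gives $|\nabla\mathcal Rv|_\sigma\le C\|v\|_\sigma$. By \eqref{brbound}, the symbol $v'=\{\mathcal Rv,\zeta\}$ is {\it bounded}: $|v'|_{\sigma-\delta/2}\le C\delta^{-6}\|v\|_\sigma$. Also $\cM v'=0$. If $w'$ is the solution \eqref{sol} for $v'$, then $w=\mathcal Rv+w'$ solves \eqref{hom}, and \eqref{wb} gives the required bound. All the series converge locally uniformly in $(\ep,z)$, which gives the holomorphic dependence.
\end{proof}

The second scale consists of non-commutative power series. Consider the algebra generated by four letters $c_1^\pm,c_2^\pm$ and a central indeterminate $\hbar$, where $c_j^-c_j^+-c_j^+c_j^-=\hbar$ and letters with different indices commute. Give $c_j^\pm$ degree $1$ and weight $\pm e_j$, and give $\hbar$ degree $2$ and weight $0$. An element $a$ of degree $m$ is a linear combination of words of length $m$. Let $|a|$ be the least possible sum of the moduli of the coefficients. Let $\cW_\sigma$ be the space of series $a=\sum a_m$, with $a_m$ of degree $m$, for which
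\[
\|a\|_\sigma=\sum_m(1+m)|a_m|\sigma^m<\infty .
\]
This norm is the sum of the norms of the components of the various weights. Here we put $\{a,b\}=\frac i\hbar(ab-ba)$ and $p_1=\frac12\sum\om_j(c_j^+c_j^-+c_j^-c_j^+)$, and $\cM$ is the projection on weight zero. Words of weight zero are polynomials in $\hbar$ and the $c_j^+c_j^-$, so they commute with each other.

\begin{proposition}\label{Pword}
The scale $\cW_\sigma$ satisfies {\rm(P1)} and {\rm(P2)}.
\end{proposition}

\begin{proof}
By Leibniz' rule, the bracket of two words of lengths $m,m'$ is a sum of at most $mm'$ words of length $m+m'-2$, with coefficients $\pm i$. This gives (P1).

Let now $u$ be a word of weight $0$ and length $m'$, and let $a$ be a word of weight $k$. We claim that
\begin{equation}\label{wordkey}
|\{a,u\}|\le m'|k|,\qquad\text{whatever the length of }a .
\end{equation}
Write $a$ as a word in $c_1^\pm$ times a word in $c_2^\pm$. Cut the $j$-th factor at the letters where its running weight first reaches $1,2,\dots,k_j$ (or $-1,\dots,k_j$ if $k_j<0$). This displays $a$ as a product of $|k|$ single letters and of words of weight zero. The latter commute with $u$, so Leibniz' rule proves \eqref{wordkey}.

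Since $m+m'-1\le(1+m)m'$ for $m'\ge1$, it follows that for $w$ of weight $k$
\[
\|\{w,\zeta\}\|_\sigma\le|k|\,\|w\|_\sigma\sum_i\sum_{m'}m'^2|(\zeta_i)_{m'}|\sigma^{m'-2}\le C|k|\,\|w\|_\sigma\sum_i\frac{\|\zeta_i\|_{\sigma_i}}{\sigma_i-\sigma}.
\]
For large $K$ this is at most $\frac12\gamma|k|\,\|w\|_\sigma$. On the other hand $\{w,p_1\}=-i\la\om,k\ra w$. A Neumann series in each weight solves \eqref{hom}, with $\|w\|_\sigma\le2\gamma^{-1}\|v\|_\sigma$.
\end{proof}

\step{3. The iteration}
The next statement holds in either scale.

\begin{proposition}\label{Piter}
Assume {\rm(P1)} and {\rm(P2)}, let $\|f\|_{\sigma_0}<\infty$, and write $\|\cdot\|=\|\cdot\|_{\sigma_0/2}$. There are $\ep^*,C>0$, depending only on $K$, $\sigma_0$ and a bound for $\|f\|_{\sigma_0}$, with the following property. For $|\ep|<\ep^*$ there are elements $w_j$, an invariant element $\zeta$ holomorphic in $\ep$, and a continuous path $h(t)$, $t\ge0$, such that
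\begin{gather*}
h(0)=p_1+\ep f,\qquad\dot h=\{w_j,h\}\ \text{ on }[j,j+1],\qquad\lim_{t\to\infty}\|h(t)-p_1-\zeta\|=0,\\
\sum_j\|w_j\|+\sup_t\|h(t)-p_1\|\le C|\ep| .
\end{gather*}
\end{proposition}

\begin{proof}
Let $\delta_j=2^{-j-4}\sigma_0$, $s_0=\sigma_0$ and $s_{j+1}=s_j-2\delta_j$, so that $s_j>3\sigma_0/4$. Starting from $v_0=\ep f$, suppose that
\[
h(j)=p_1+Z_j+v_j,\qquad Z_j=\sum_{i<j}\cM v_i,\qquad\eta_i=\|v_i\|_{s_i}.
\]
Let $w_j$ solve \eqref{hom} with $\zeta=Z_j$ and $v=v_j$. We can use (P2), with $\sigma_i=s_i-\delta_i$, provided that
\begin{equation}\label{small}
K^2\sum_{i<j}\delta_i^{-2K}\eta_i\le1 .
\end{equation}
With $\ad=\{w_j,\cdot\}$ and $0\le t\le1$, define $h(j+t)=e^{t\ad}h(j)$. By \eqref{hom} this is
\[
h(j+t)=p_1+Z_j+(1-t)v_j+t\cM v_j+\sum_{r\ge1}\frac{t^r}{r!}\ad^r\Big(v_j+\frac t{r+1}(\cM v_j-v_j)\Big).
\]
The last sum at $t=1$ is $v_{j+1}$. Applying (P1) $r$ times, with loss $\delta_j/r$ each time, we find
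\[
\|\ad^ra\|_{s_{j+1}}\le r!\,\theta_j^r\,\|a\|_{s_j-\delta_j},\qquad\theta_j=eK^2\delta_j^{-K-1}\eta_j .
\]
If $\theta_j\le1/2$, the sum therefore has norm at most $A^{j+1}\eta_j^2$, where $A=A(K,\sigma_0)\ge1$. By induction,
\[
\eta_j\le A^{-j-2}(A^2\eta_0)^{2^j}.
\]
For small $\eta_0$ this bound ensures \eqref{small} and $\theta_j\le1/2$ at every step. It also gives all the assertions, with $\zeta=\sum_j\cM v_j$.
\end{proof}

\step{4. From the normal form to the spectrum}

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Proposition \ref{Piter} in the scale $\cG_\sigma$. By Step 1 and Lemma \ref{Llax}, all the operators $\Op(h(t))$ have the eigenvalues and multiplicities of $H(\ep)$. They converge to $\Op(p_1+\zeta)$ in the norm of operators $\cD\to L^2$. Finite systems of eigenvalues are stable under such limits (\cite{Ka}, IV.3). Hence the spectrum of $H(\ep)$, with multiplicities, is
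\[
E_n=\lambda_n(p_1)+\lambda_n(\zeta),\qquad n\in\N^2 .
\]
Lemma \ref{Lshift} gives assertion 3. After decreasing $\ep^*$, (A2) shows that the $E_n$ are distinct.

Write $\zeta=\sum_{p\ge1}\zeta_p\ep^p$. Cauchy's inequalities give
\begin{equation}\label{zp}
\|\zeta_p\|_{\sigma_0/2}\le C(\ep^*)^{-p},
\end{equation}
so the symbol of the normal form converges uniformly in $\hbar$. As in Lemma \ref{Lshift}, $\zeta_p=g_p\circ I$, and $|g_p(I)|\le C(1+|I|)\|\zeta_p\|_{\sigma_0/2}$ on $\cP_{\sigma_0/2}^2$. Put $\cN_p=\mathcal L_\hbar g_p$, with $\mathcal L_\hbar$ as in Lemma \ref{Lint}. This gives \eqref{QF} and assertion 2 for $\hbar>0$.

In the iteration, $v_j=O(\ep^{2^j})$, $Z_j=O(\ep)$ and $w_j=\mathcal R(v_j+\{w_j,Z_j\})$. Thus each $\zeta_p$ is obtained from $f$ by finitely many brackets and applications of $\mathcal R$ and $\cM$. The last two do not depend on $\hbar$. By \eqref{moyal}--\eqref{norms}, the bracket is $C^\infty$ in $\hbar\in[0,\hbar^*]$, with an arbitrarily small loss in $\sigma$. At $\hbar=0$ the same formulas perform a classical normalization, so there $g_p=Y_p$. This proves assertion 1, and assertion 2 extends to $\hbar=0$ by continuity.
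\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The scaling $z\to Rz$ replaces $\hbar$ by $\hbar/R^2$ and reduces us to $R=1$. Rescaling $\ep$, we may assume that the bounds in (A4) hold with constant $1$. We first take $\hbar\le\hbar_0$, with $\hbar_0$ small. All constants then depend only on $\om$.

\smallskip\noindent{\it The series.} On $\ell^2(\N^2)$, with basis $\mathbf e_n$, we use the usual norm and the norm $\|y\|_+=\|(e^{|n|}y_n)\|$. Represent the letters by $\pi(c_j^+)\mathbf e_n=\sqrt{\hbar(n_j+1)}\,\mathbf e_{n+e_j}$ and $\pi(c_j^-)=\pi(c_j^+)^*$. With $\theta$ as in Lemma \ref{LT}, put
\[
(Tu)_n=\theta^{|n|}\int u\,\psi_n^\om\,dx .
\]
The recurrence relations of the Hermite functions give $T\Op(x_j)=\pi(X_j)T$ and $T\Op(\xi_j)=\pi(\Xi_j)T$, where
\[
X_j=(2\om_j)^{-1/2}(\theta c_j^++\theta^{-1}c_j^-),\qquad\Xi_j=i(\om_j/2)^{1/2}(\theta c_j^+-\theta^{-1}c_j^-).
\]
Substitute $X_j,\Xi_j$ in the symmetrized monomials of a Taylor series at $0$. Then $p_0$ becomes $p_1$, and $f_0$ becomes a series $f$ whose term of degree $m$ has norm at most $C^{m+1}$. So $\|f\|_{\sigma_0}\le C$ for some $\sigma_0=\sigma_0(\om)$. We apply Proposition \ref{Piter} in the scale $\cW_\sigma$.

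\smallskip\noindent{\it The truncation.} Let $L=\lfloor\varrho/\hbar\rfloor$, where $\varrho>0$ is small and $e^2\sqrt{3\varrho}\le\sigma_0/2$. Let $\Pi$ be the projection on $|n|\le L$, and associate with a series $a$ the finite matrix
\[
\widehat a=\sum_{m\le L}\Pi\,\pi(a_m)\,\Pi .
\]
A word of length $m\le2L$, multiplied by $\Pi$ on either side, has norm at most $(3\varrho)^{m/2}$ and changes $|n|$ by at most $m$. Hence its operator norm is at most $e^{-m}(\sigma_0/2)^m$, both for $\|\cdot\|$ and for $\|\cdot\|_+$. In particular $\widehat a$ is bounded by $\|a\|$ in both norms. Moreover
\begin{equation}\label{almost}
\Big\|\Big(\widehat{\{a,b\}}-\frac i\hbar[\widehat a,\widehat b]\Big)y\Big\|\le C\hbar^{-1}e^{-L}\|a\|\,\|b\|\,\|y\|_+ .
\end{equation}
Indeed, the products of $a_m$ and $b_{m'}$ with $m+m'>L$ carry a factor $e^{-L}$. The other products differ, in the two terms of \eqref{almost}, by a middle factor $1-\Pi$, and $\|(1-\Pi)y\|\le e^{-L}\|y\|_+$.

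We also have, if $\varrho$ is small enough,
\begin{equation}\label{inter}
\|\Pi TH(\ep)u-\widehat{h(0)}\,\Pi Tu\|\le Ce^{-L}\|u\|,\qquad u\in\cD .
\end{equation}
It suffices to prove this for Schwartz functions. Split $p_0+\ep f_0$ into its Taylor polynomial of degree $L$ and the remainder. The polynomial is intertwined exactly by $T$, so its contribution comes from $(1-\Pi)Tu$, which is $O(e^{-L})\|u\|$ by Lemma \ref{LT}. By Lemma \ref{Lrem}, the remainder contributes at most $(L+1)(C\sqrt\varrho)^L\|u\|$. This proves \eqref{inter}, and we now fix $\varrho$.

Solve $\dot U=\frac i\hbar\widehat{w_j}U$ on each $[j,j+1]$, with $U(0)=1$. The matrices $U(t)^{\pm1}$ are bounded by $e^{C|\ep|/\hbar}$ in both norms, and have limits $U^{\pm1}$ as $t\to\infty$. Let $D=\widehat{p_1}+\widehat\zeta$. Differentiating $U(t)^{-1}\widehat{h(t)}U(t)$ and using \eqref{almost}, we obtain
\begin{equation}\label{conj}
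\|(U^{-1}DU-\widehat{h(0)})y\|\le C\hbar^{-1}e^{-L+C|\ep|/\hbar}\|y\|_+ .
\end{equation}

The matrix $D$ is diagonal, with entries $D_n(\ep)=\lambda_n(p_1)+O(\ep)$ holomorphic in $\ep$. A word of weight zero and length $2s\le L$ multiplies $\mathbf e_n$ by a product of $s$ factors $\hbar(n_j+\nu)$ with $|\nu|\le s$. Each factor has modulus at most $2\varrho$. Summing over words we find, for small $\ep$,
\begin{equation}\label{Dn}
|D_m-D_n|\ge(\gamma-C|\ep|)\hbar|m-n|\ge\tfrac12\gamma\hbar|m-n|,\qquad D_n=B(n\hbar;\ep)+O(\hbar).
\end{equation}
Here $B$ is obtained from $p_1+\zeta$ by setting $\hbar=0$ and $c_j^+c_j^-=I_j$. It is the series \eqref{BNF}, because modulo $\hbar$ the iteration is a classical normalization.

\smallskip\noindent{\it The eigenvalues.} Let $H(\ep)u=Eu$, with $\|u\|=1$ and $|E|\le r_1$. By Step 1, $\|\cH u\|\le C(r_1+|\ep|)$. By Lemma \ref{LT}, the vector $y=\Pi Tu$ satisfies
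\[
\|y\|_+\le C,\qquad\|y\|\ge e^{-C(r_1+|\ep|)/\hbar}-Ce^{-L}.
\]
Choose $r_1$ and $\ep^*$ small compared with $\varrho$, and then $\hbar_0$ small. By \eqref{inter} and \eqref{conj},
\begin{equation}\label{near}
\min_{|n|\le L}|E-D_n|\le\frac{\|(D-E)Uy\|}{\|Uy\|}\le C\hbar^{-1}e^{-L+C(r_1+|\ep|)/\hbar}<\frac{\gamma\hbar}4 .
\end{equation}

Fix $r\le\varrho$, and decrease $\ep^*$ and $\hbar_0$, so that for $\hbar|n|\le r$ the circle $|E-D_n(\ep)|=\gamma\hbar/4$ lies in $|E|\le r_1$. By \eqref{Dn} and \eqref{near}, this circle avoids the spectrum of $H(\ep)$ for all $|\ep|<\ep^*$. The rank of its Riesz projection is therefore constant, and it equals $1$ at $\ep=0$. The enclosed eigenvalue is simple and holomorphic in $|\ep|<\ep^*$, so it is the sum of \eqref{RS}. It equals $B(n\hbar;\ep)+O(\hbar)$ by \eqref{Dn}.

Finally let $r'=\min(r_1,\gamma r/2)$. If $|E|\le r'$, the index $n$ in \eqref{near} satisfies $\gamma\hbar|n|\le r'+C(\ep^*+\hbar_0)$. For small $\ep^*$ and $\hbar_0$ this gives $\hbar|n|\le r$, so $E=E_n$.

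For $\hbar_0\le\hbar\le\hbar^*$ only finitely many levels are involved, and they are uniformly isolated. Regular perturbation theory gives the same conclusions, after a last decrease of $\ep^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Clearly 1 implies 2. Assume 3. If (A2) holds and $V$ is analytic near $0$, then 1 follows from Theorem \ref{T2} and Cauchy's inequalities. If $V\in\cQ$, note that the $\om_j^2$ are distinct. For small $\ep$ the total potential is therefore diagonalized by a complex rotation and translation, holomorphic in $\ep$. The transformed Hermite functions give $E_n=\hbar\sum\om_j(\ep)(n_j+\frac12)+e(\ep)$, where $\om_j(\ep)$ and $e(\ep)$ are holomorphic and independent of $n$ and $\hbar$. Again 1 follows.

Assume 2. For fixed $n$ and $\hbar$, the eigenvalue $E_n(\ep,q)$ of $P_0+\ep V+q$ is holomorphic near the origin of $\C\times\cQ$. Let $G_p(\ep,q)$ be its homogeneous part of degree $p$. Condition \eqref{CP} for $V+q$ says that $|G_p(1,q)|\le M^p$ for all the indicated $p,n,\hbar$. This is a closed condition on $q$, so for some integer $M$ it holds on a ball. As $G_p(1,\cdot)$ is a polynomial of degree $\le p$, Cauchy's inequalities on that ball give
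\[
|G_p(\ep,q)|\le(CM)^p(|\ep|+|q|)^p .
\]
Thus the functions $E_n(\ep,q)$ with $\hbar|n|\le1/M$ are holomorphic and uniformly bounded in one ball $\mathcal B$ about the origin. Shrink $\mathcal B$ so that $P_0+\ep V+q$ has domain $\cD$ and compact resolvent there. By the analytic Fredholm theorem, $E_n(\ep,q)$ is an eigenvalue throughout $\mathcal B$.

Choose $q$ so that the potential of $P_0+q$ is
\[
\frac12\sum_j\om_j'^2\la Oe_j,x-c\ra^2,
\]
with $(\om',O,c)$ in a small connected neighbourhood of $(\om,1,0)$ in $\C^l\times SO(l)\times\R^l$. By analytic continuation, $E_n(0,q)=\hbar\sum\om'_j(n_j+\frac12)$. For non-resonant $\om'$ this eigenvalue is simple, so its $\ep$-derivatives are given by the Rayleigh--Schr\"odinger formulas for $P_0+q$.

Take first $n=0$, $\om'=\om$ and $O=1$. Then
\[
\partial_\ep E_0(0,q)=\int V(x)\,\psi_0^\om(x-c)^2\,dx .
\]
Both sides extend holomorphically to complex $c$, so the right side is bounded in a fixed complex ball, uniformly in $\hbar$. As $\hbar\to0$ it tends to $V(c)$ in the sense of distributions on $\R^l$. By Montel's theorem, $V$ is analytic near $0$.

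Suppose now that (A2) fails, so that $l\ge2$. We must show that $V\in\cQ$. Approximating a real linear relation among the $\om_j$ by a rational one, we find a primitive $k\in\Z^l$ such that the hyperplane $\la\om',k\ra=0$ meets our neighbourhood of $\om$. Pick a point $\tilde\om$ of the intersection which lies on no other resonant hyperplane. Since $\Re\tilde\om_j>0$, both $m=k^+$ and $n=k^-$ are non-zero. Hence $n+jk\in\N^l$ only for $j=0,1$, and at $\tilde\om$ the level $n$ meets the level $m$ and no other.

Fix $\hbar$ with $\hbar|n|\le1/M$, and let $\om'\to\tilde\om$ through non-resonant values. The second order formula gives
\[
\frac12\partial_\ep^2E_n(0,q)=-\frac{V_{mn}^2}{\hbar\la\om',k\ra}+O(1),\qquad V_{mn}=\int V(c+Ox)\,\psi_m^{\om'}\psi_n^{\om'}\,dx .
\]
The term $O(1)$ is the contribution of the resolvent on the spectral complement of the two levels. The left side is bounded, so $V_{mn}=0$ at $\om'=\tilde\om$, for all $O$ near $1$ and $c$ near $0$.

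The vectors $m$ and $n$ have disjoint supports. By Rodrigues' formula, $\psi_m^{\tilde\om}\psi_n^{\tilde\om}$ is then a non-zero multiple of $\partial^{m+n}G$, where $G=\exp(-\sum\tilde\om_jx_j^2/\hbar)$. So the entire function $(V\circ O)*\partial^{m+n}G$ vanishes near $0$ in $\R^l$, and hence everywhere. The Fourier transform of $G$ has no zeros. It follows that the Fourier transform of $V$ is supported in $\bigcup_j(Oe_j)^\perp$, for every $O$ near $1$. The intersection of these sets is $\{0\}$. Thus $V$ is a polynomial, and its growth forces $V\in\cQ$.
\end{proof}

\step{5. Auxiliary lemmas}

\begin{lemma}\label{Llax}
Let $t\mapsto h_t$ be $C^1$ from $[0,1]$ to $\Sigma^2$. Assume that $h_t=q_t+a_t$, with $a_t\in\Sigma^1$ and $q_t$ a quadratic form such that $\Re(e^{i\vartheta}q_t)$ is positive definite. If $\dot h_t=\{w,h_t\}$ with $w\in\Sigma^2$, the eigenvalues of $\Op(h_t)$ and their algebraic multiplicities do not depend on $t$.
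\end{lemma}

\begin{proof}
The operator $\Op(a_t)$ has relative bound zero. By (F2), $H=\Op(h_t)$ and its adjoint have domain $\cD$ and compact resolvent. Put $W=\Op(w)$. The identity
\[
\la\dot Hu,v\ra=\frac i\hbar\big(\la Hu,W^*v\ra-\la Wu,H^*v\ra\big)
\]
extends from Schwartz functions to $u,v\in\cD$. Fix $t_0$ and $\lambda\in\C$. For $t$ near $t_0$, let $Q$ be the Riesz projection of $H$ for a small circle about $\lambda$. The ranges of $Q$ and $Q^*$ lie in $\cD$, so $Q\dot HQ=\frac i\hbar[QWQ,HQ]$. Since $Q\dot QQ=0$,
\[
\frac d{dt}\Tr(HQ)^m=m\Tr\big((HQ)^{m-1}Q\dot HQ\big)=0,\qquad m\ge1 .
\]
Hence the eigenvalues inside the circle do not move, and the multiplicity of $\lambda$ is locally constant in $t$.
\end{proof}

The next lemma is a form of Sj\"ostrand's theorem \cite{Sj3}. We recall the short proof, to display the uniformity.

\begin{lemma}\label{Lalg}
For $|\tau_j|\le\hbar^*$, the exponential in \eqref{moyal} is uniformly bounded from $C_b^{10}(\R^8)$ to $C_b(\R^8)$. There are complete norms $[\,\cdot\,]_\sigma$ satisfying \eqref{norms}.
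\end{lemma}

\begin{proof}
The exponential is a Fourier multiplier $e^{iQ(s)}$, with $Q$ in a bounded set of real quadratic forms. Now $Q(m+s)-Q(s)$ is affine in $s$, and an affine phase acts as a translation. So the multiplier is bounded in $L^\infty$ on functions with spectrum in a ball of fixed radius, uniformly in the centre $m$. A partition of unity into such balls proves the first assertion.

Choose $\chi\in C_0^\infty(\R^4)$ with $\sum_{m\in\Z^4}\chi(\cdot-m)=1$, and put
\[
a_m=\chi(-i\nabla-m)a,\qquad[a]=C_0\sum_m\|a_m\|_\infty,\qquad C_0\ge1 .
\]
Then $\|a\|_\infty\le[a]\le C\|a\|_{C_b^6}$. By the first paragraph, $\|a_m\#_\tau b_{m'}\|_\infty\le C\|a_m\|_\infty\|b_{m'}\|_\infty$. The spectrum of this product lies within a fixed distance of $m+m'$. Thus $[a\#_\tau b]\le[a][b]$ if $C_0$ is large. Put $[a]_\sigma=\sup[a(\cdot+iy)]$, over real $y$ with $iy\in\cT_\sigma$. Since $[\,\cdot\,]$ is translation invariant, Cauchy's formula gives the remaining inequalities.
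\end{proof}

\begin{lemma}\label{Lsum}
Let $F\in L^\infty(\T^2)$ have Fourier coefficients $F_k$, and let $|\mu_k|\le(1+|k|)^{-1}$ and $|\mu_k-\mu_{k+e_1}|\le(1+|k|)^{-2}$. Let each of $Q_1,Q_2$ be $\{0,\dots,N\}$ or $\{-N,\dots,-1\}$. Then $|\sum_{k\in Q_1\times Q_2}\mu_kF_k|\le C\|F\|_\infty$, with $C$ an absolute constant.
\end{lemma}

\begin{proof}
Take $Q_1=\{0,\dots,N\}$, the other case being the same, and let $\|F\|_\infty=1$. Put $G_k=\sum_{j=0}^{k_1}F_{(j,k_2)}$. The $L^1$ bound on the Dirichlet kernel in $\phi_1$ and Parseval's identity in $\phi_2$ give $\sum_{k_2}|G_k|^2\le C\log^2(2+k_1)$. Sum by parts in $k_1$, and use the Cauchy--Schwarz inequality in $k_2$. The sum is then at most
\[
C\sum_{k_1\ge0}\frac{\log(2+k_1)}{(1+k_1)^{3/2}}+C\,\frac{\log(2+N)}{(1+N)^{1/2}} .\qedhere
\]
\end{proof}

\begin{lemma}\label{Lint}
Let $\sigma\le1$ and $b=\sigma^2/24$, and let $\Omega$ be as in Theorem \ref{T1}. There are linear maps $\mathcal L_\hbar$, $\hbar\in[0,\hbar^*]$, with the following properties. If $g$ is holomorphic in $\cP_\sigma^2$ and $|g(I)|\le1+|I|$, then $\mathcal L_\hbar g$ is holomorphic in $\Omega$, and
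\[
\mathcal L_\hbar g(n\hbar)=\lambda_n(g\circ I),\qquad\mathcal L_0g=g,\qquad|\mathcal L_\hbar g(J)|\le C(1+|J|)^6 .
\]
Moreover $\mathcal L_\hbar g$ is $C^\infty$ in $\hbar$, uniformly in such $g$ and locally uniformly in $J$.
\end{lemma}

\begin{proof}
The half-strip $\{\Re\lambda\ge-8b,\ |\Im\lambda|\le4b\}$ lies in $\cP_\sigma$. Represent $g(I)(1+I_1)^{-3}(1+I_2)^{-3}$, for $I\in\R_+^2$, by Cauchy's formula over its boundary in each variable. Write $(I_j-\lambda)^{-1}=\int e^{-s(I_j-\lambda)}ds$. We integrate along the ray $\arg s=\pm\pi/2$ on the side $\Im\lambda=\pm4b$, and along $\arg s=\pi/4$ on the vertical side. In each case $\Re(s\lambda)\le-2\sqrt2\,b|s|$. We obtain a measure $\nu$, linear in $g$ and carried by products of these rays, such that
\[
g(I)=\int\prod_j(1-\partial_{s_j})^3e^{-s_jI_j}\,d\nu(s),\qquad\int e^{2b(|s_1|+|s_2|)}d|\nu|\le C .
\]
In \eqref{mehler} we have $q(s)=e^{-\hbar s\,\alpha(\hbar s)}$, where $\alpha(u)=\int_0^1(1-t^2u^2/4)^{-1}dt$. Define
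\[
\mathcal L_\hbar g(J)=\int\prod_j(1-\partial_{s_j})^3\Big(\frac{e^{-J_js_j\alpha(\hbar s_j)}}{1+\hbar s_j/2}\Big)\,d\nu(s).
\]
On the three rays $|1-t^2u^2/4|\ge1$, so $|\alpha|\le1$ and the derivatives of $\alpha$ grow at most polynomially. Also $\Re(s\alpha(\hbar s))\ge0$, because $|q(s)|\le1$. Hence the exponential is at most $e^{b|s_j|}$ for $J\in\Omega$. The assertions follow from \eqref{mehler} and differentiation under the integral sign.
\end{proof}

\begin{lemma}\label{LT}
There are $\theta\in(0,1)$ and $C$, depending only on $\om$, such that $\|\psi_n^\om\|\le C^{1+|n|}$, $\|Tu\|_+\le C\|u\|$, and
\[
\|Tu\|\ge e^{-C\la\cH u,u\ra/\hbar}\qquad\text{for }u\in\cD,\ \|u\|=1 .
\]
\end{lemma}

\begin{proof}
By scaling we take $\hbar=1$. In one variable, Mehler's formula gives, for $0<s<1$,
\[
\sum_ns^n\,\overline{\psi_n^\om(x)}\,\psi_n^\om(x')=c_s\,e^{-\bar\alpha x^2-\alpha x'^2+2\beta xx'},\qquad\alpha=\frac{(1+s^2)\om}{2(1-s^2)},\quad\beta=\frac{s|\om|}{1-s^2},
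\]
with $c_s>0$. Choose $\theta$ so small that $\beta<\Re\alpha$ for $s\le e^2\theta^2$. Integrating over $x=x'$ gives $\sum(e\theta)^{2n}\|\psi_n^\om\|^2<\infty$, which proves the two upper bounds.

For $s=\theta^2$ the formula gives the kernel of $T^*T$. After conjugation by $e^{i(\Im\alpha)x^2}$, this is a positive multiple of the heat kernel of a self-adjoint oscillator, since $0<\beta<\Re\alpha$. Taking tensor products, $T^*T=c\,e^{-Q}$, where $c>0$ and $Q$ quantizes a positive definite quadratic form. By Jensen's inequality, $\|Tu\|^2\ge c\,e^{-\la Qu,u\ra}$. It remains to note that $Q\le C\cH$ and $\cH\ge1$.
\end{proof}

\begin{lemma}\label{Lrem}
Assume {\rm(A4)} with $R=1$ and bounds equal to $1$. Let $L\ge2$ and $\hbar L\le1$, and let $\rho$ be the difference between $f_0$ and its Taylor polynomial of degree $L$. Then, for Schwartz functions $u$ and $|n|\le L$,
\[
\Big|\int\psi_n^\om\,\Op(\rho)u\,dx\Big|\le C^L(\hbar L)^{L/2}\|u\| .
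\]
\end{lemma}

\begin{proof}
Transposition changes $\xi$ into $-\xi$ and preserves (A4). So it suffices to estimate $\|\Op(\rho)\psi_n^\om\|$. If $Y$ is a product of $j\le L+3$ operators $\Op(x_i)$, $\Op(\xi_i)$, the recurrence relations and Lemma \ref{LT} give
\begin{equation}\label{moments}
\|Y\psi_n^\om\|\le C^L(\hbar L)^{j/2}.
\end{equation}
If $f_0=V$, then $|\rho(x)|\le(C|x|)^{L+1}$ for {\it all} real $x$. Near $0$ this is Cauchy's estimate, and elsewhere $V$ and the polynomial obey the bound separately. Now use \eqref{moments}.

If $f_0=g$, Taylor's formula with integral remainder gives $\rho=\sum_{|\alpha|=L+1}z^\alpha\rho_\alpha$, with
\[
|\partial^\beta\rho_\alpha(z)|\le C^{L+|\beta|}\beta!\,(1+|z|^2),\qquad z\in\R^4 .
\]
For a linear form $\ell$, the symbol $a\#e^{i\ell}$ is $e^{i\ell}$ times a translate of $a$. Expanding this identity in powers of $\ell$ gives
\[
\Op(z^\alpha a)=\sum_{\beta\le\alpha}\pm\binom\alpha\beta\Big(\frac{i\hbar}2\Big)^{|\beta|}\Op(\partial^{\tilde\beta}a)\Op(z^{\alpha-\beta}),
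\]
where $\tilde\beta$ is $\beta$ with its $x$ and $\xi$ components exchanged. Take $a=\rho_\alpha$ and apply each term to $\psi_n^\om$. By (F1) and \eqref{moments}, the result has norm at most $C^L(\hbar L)^{|\beta|+|\alpha-\beta|/2}\le C^L(\hbar L)^{L/2}$. There are at most $C^L$ terms.
\end{proof}

\section*{Appendix}

Let $l=2$ and let (A1), (A2) hold. We compare (A3) with the hypothesis of \cite{GV}, and we prove the first remark after Theorem \ref{T3}.

In \cite{GV}, $f_0$ is a continuous function on $\C^4$. Let $\Psi_\phi^\om=\kappa_1\circ\Psi_\phi\circ\kappa_1^{-1}$. The restriction of $f_0\circ\Psi_\phi^\om$ to $\R^4$ is required to have Fourier coefficients in $\phi$ which decay exponentially in the norm $\int|\widehat a(s)|e^{\sigma|s|}ds$, uniformly over a set of frequencies. In particular, $f_0|_{\R^4}$ extends to a bounded holomorphic function in a tube, which gives (A4).

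\medskip\noindent{\bf 1. Holomorphic extensions satisfy (A3).}
Suppose that $f_0$ is entire and satisfies this hypothesis for the single frequency $\om$. Then $f_0$ is bounded within a fixed distance of $\bigcup_\phi\Psi_\phi^\om(\R^4)$. Put $z_j=(x_j,\xi_j)$ and $\theta_j=\frac12|\arg\om_j|<\pi/4$. The image of this set under $\kappa_1^{-1}$ is the product of the two cones
\[
\{|\Im z_j|=\tan\theta_j\,|\Re z_j|\}=\{|z_j|^2\cos2\theta_j=2\Re I_j\}.
\]
The image of $\Lambda$ lies in the product of the solid cones $|z_j|^2\cos2\theta_j\le2\Re I_j$. Each complex curve $I_j=\text{const}$ meets the solid cone in a compact set whose boundary lies on the cone. Apply the maximum principle on these curves to all small complex translates of $f_0\circ\kappa_1$. It shows that $f_0$ is bounded within a fixed distance of $\Lambda$, and (A3) follows from Cauchy's inequalities.

\medskip\noindent{\bf 2. Analyticity in a tube is not enough for Theorem \ref{T1}.}
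We may assume $\om_1\notin\R$. Choose $\mu$ with $\Re\mu>0>\Re(\mu\om_1)$, and let
\[
f_0(x,\xi)=e^{-\mu(|x|^2+|\xi|^2)} .
\]
We claim that, for each $\hbar$, the series \eqref{RS} have no common disc of convergence. If they had, their sums would be eigenvalues in that disc, by the analytic Fredholm theorem. Then $\Re(e^{i\vartheta}E_n)\ge-|\ep|\,\|F_0\|$, and the Borel--Carath\'eodory inequality would give $E_n^{(1)}=O(1+|n|)$.

Now $E_n^{(1)}=\int\psi_n^\om F_0\psi_n^\om\,dx$ is a product $\beta_{n_1}(\om_1)\beta_{n_2}(\om_2)$ of one-dimensional integrals. For real $\om>0$, \eqref{mehler} and the formula for the trace of a product of Weyl operators give
\[
\sum_n\beta_n(\om)q(s)^n=\frac{1+\hbar s/2}{\hbar\sqrt{(2\mu+s\om)(2\mu+s/\om)}} .
\]
As an identity of Taylor series at $q=0$, this extends to $\Re\om>0$. For $\om=\om_1$ the right side is singular at $s=-2\mu\om_1$, where $|q(s)|<1$. So $\beta_n(\om_1)$ grows exponentially along a subsequence. Since $\beta_0(\om_2)\neq0$, the claim is proved.

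Extend $f_0$ to $\C^4$ as $e^{-\mu|z|^2}$, with the Hermitian norm, as in the Appendix of \cite{GV}. On $\R^4$ we then have $f_0\circ\Psi_\phi^\om=e^{-\mu Q_\phi}$, where $Q_\phi$ is a quadratic form which is a trigonometric polynomial in $\phi$. The form $\Re(\mu Q_\phi)$ is uniformly positive definite for small $|\Im\phi|$, as long as the $|\om_j|$ stay in a compact subset of $(0,\infty)$. So this symbol satisfies the hypothesis of \cite{GV}, in the same sense as the examples given there.

\medskip\noindent{\bf 3. The gradient cannot be allowed to grow.}
Let $t_{j+1}\ge2t_j\ge2$, and put
\[
\varphi(y)=\sum_j\big(1-e^{-y^2/t_j^2}\big),\qquad V(x)=\varphi(\sqrt{\om_1}\,x_1)\,e^{-\om_2x_2^2}.
\]
Within a fixed distance of $\Lambda$, each $y=\sqrt{\om_i}\,x_i$ satisfies $\Re y^2\ge|y|^2/C-C$. There $\varphi'$ is bounded and $|\varphi(y)|\le C(1+\#\{j:t_j\le|y|\})$. By a suitable choice of the $t_j$, the growth of $|V|+|\nabla V|$ is therefore slower than any prescribed function tending to infinity.

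Fix $\hbar$. Rotating the contours gives $E_n^{(1)}=a_{n_1}b_{n_2}$, where
\[
a_n=\int\varphi\,\psi_n^2\,dy,\qquad b_0=(1+\hbar)^{-1/2},\qquad b_1=(1+\hbar)^{-3/2}.
\]
On $\R$ the function $\varphi$ is non-negative and tends to infinity, while $\psi_n^2\to0$ locally in $L^1$. Hence $a_n\to\infty$. By Lemma \ref{Lshift}, the differences $a_{n+1}-a_n$ are bounded.

Suppose that all the $E_n$ were holomorphic and distinct in one disc. Then the functions
\[
\Phi_n(\ep)=\frac{E_{(n,1)}-E_{(n,0)}}{E_{(n+1,0)}-E_{(n,0)}}
\]
would be holomorphic there, would omit the values $0$ and $1$, and would equal $\om_2/\om_1$ at $\ep=0$. By Landau's theorem, the derivatives $\Phi_n'(0)$ would be bounded. But $\Phi_n'(0)=a_n(b_1-b_0)/(\hbar\om_1)+O(1)$ is unbounded. So the conclusion of Theorem \ref{T1} fails for $V$.

\begin{thebibliography}{BGP}
\bibitem[AC]{AC} J. Aguilar, J.-M. Combes, {\it A class of analytic perturbations for one-body Schr\"odinger Hamiltonians}, Comm. Math. Phys. 22 (1971), 269--279.
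\bibitem[An]{An} A. Yu. Anikin, {\it Normal form of a quantum Hamiltonian with one and a half degrees of freedom near a hyperbolic fixed point}, Regul. Chaotic Dyn. 13 (2008), 377--402.
\bibitem[BGP]{BGP} D. Bambusi, S. Graffi, T. Paul, {\it Normal forms and quantization formulae}, Comm. Math. Phys. 207 (1999), 173--195.
\bibitem[BW]{BW} C. M. Bender, T. T. Wu, {\it Anharmonic oscillator}, Phys. Rev. 184 (1969), 1231--1260.
\bibitem[Ch]{Ch} T. M. Cherry, {\it On the solution of Hamiltonian systems of differential equations in the neighbourhood of a singular point}, Proc. London Math. Soc. (2) 27 (1928), 151--170.
\bibitem[Ga]{Ga} M. D. Garay, {\it Perturbative expansions in quantum mechanics}, Ann. Inst. Fourier 59 (2009), 2061--2101.
\bibitem[GP1]{GP1} S. Graffi, T. Paul, {\it The Schr\"odinger equation and canonical perturbation theory}, Comm. Math. Phys. 108 (1987), 25--40.
\bibitem[GP2]{GP2} S. Graffi, T. Paul, {\it Convergence of a quantum normal form and an exact quantization formula}, J. Funct. Anal. 262 (2012), 3340--3393.
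\bibitem[GV]{GV} S. Graffi, C. Villegas-Blas, {\it A uniform quantum version of the Cherry theorem}, Comm. Math. Phys. 278 (2008), 101--116; arXiv:math-ph/0702021.
\bibitem[Hi]{Hi} M. Hitrik, {\it Boundary spectral behavior for semiclassical operators in dimension one}, Int. Math. Res. Not. (2004), 3417--3438.
\bibitem[Ka]{Ka} T. Kato, {\it Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem[MS]{MS} A. Melin, J. Sj\"ostrand, {\it Bohr--Sommerfeld quantization condition for non-selfadjoint operators in dimension 2}, Ast\'erisque 284 (2003), 181--244.
\bibitem[Mo]{Mo} J. Moser, {\it On the generalization of a theorem of A. Liapounoff}, Comm. Pure Appl. Math. 11 (1958), 257--271.
\bibitem[PS]{PS} T. Paul, L. Stolovitch, {\it Quantum singular complete integrability}, J. Funct. Anal. 271 (2016), 1377--1443.
\bibitem[PM]{PM} R. P\'erez-Marco, {\it Convergence or generic divergence of the Birkhoff normal form}, Ann. of Math. 157 (2003), 557--574.
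\bibitem[Re]{Re} N. R\'eguer, {\it Eigenvalues of non self-adjoint Toeplitz operators near an elliptic critical value with analytic regularity}, arXiv:2603.15090.
\bibitem[Si]{Si} C. L. Siegel, {\it On the integrals of canonical systems}, Ann. of Math. 42 (1941), 806--822.
\bibitem[Sj1]{Sj1} J. Sj\"ostrand, {\it Parametrices for pseudodifferential operators with multiple characteristics}, Ark. Mat. 12 (1974), 85--130.
\bibitem[Sj2]{Sj2} J. Sj\"ostrand, {\it Semi-excited states in nondegenerate potential wells}, Asymptotic Anal. 6 (1992), 29--43.
\bibitem[Sj3]{Sj3} J. Sj\"ostrand, {\it An algebra of pseudodifferential operators}, Math. Res. Lett. 1 (1994), 185--192.
\bibitem[Tr]{Tr} D. V. Treschev, {\it Quantum observables: an algebraic aspect}, Proc. Steklov Inst. Math. 250 (2005), 211--244.
\bibitem[Zw]{Zw} M. Zworski, {\it Semiclassical Analysis}, Amer. Math. Soc., 2012.
\end{thebibliography}

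\end{document}
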